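\documentclass[leqno, 12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\title{Parallel Null Lines on Simply Connected Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct closed simply connected pseudo-Riemannian manifolds with a parallel field of null lines. They exist in every signature $(p,q)$ with $p\geq20$ and $q\geq710$, and their holonomy group is the whole identity component of the stabilizer of a null line. The metrics are smooth; real-analytic examples cannot exist. We also show that every transversely oriented codimension one foliation of a closed manifold, pulled back to a suitable bundle with closed simply connected fibre, is orthogonal to a parallel null line.
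\end{abstract}

\maketitle

\section{Introduction}

This paper is about the topology of closed pseudo-Riemannian manifolds whose holonomy group preserves a null line. The local form of such metrics was found by A.~G.~Walker (cf. \cite{W}), and in Lorentzian signature they include all metrics with special holonomy (cf. \cite{BLL}). A \textit{parallel null line} $L$ determines a codimension one foliation, tangent to $L^{\perp}$. The first global question is the following:

\begin{center}
\textit{Does a closed manifold with a parallel null line\\ always have infinite fundamental group?}
\end{center}

The answer is known to be positive under various additional hypotheses. For real-analytic metrics it follows from a theorem of Haefliger \cite{Ha}, and in dimension three from the work of Zeghib \cite{Ze}. L\"arz \cite{La} obtains it for Lorentzian metrics such that $L$ is spanned by a field which is parallel along $L^{\perp}$ (see also \cite{LS}, \cite{HK}). Derdzinski and Roter \cite{DR} prove it, in any signature, for metrics with parallel Weyl tensor which are neither conformally flat nor locally symmetric (see also \cite{DT}). To our knowledge, the question has remained open for general smooth metrics.

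We answer it in the negative. \textit{There are closed simply connected manifolds with a parallel null line in signature $(18,708)$, and in every signature $(p,q)$ with $p\geq20$ and $q\geq710$. Their holonomy group is}
\[
\left(\R^{+}\times SO_{0}(p-1,q-1)\right)\ltimes\R^{p+q-2}.
\]
The foliation can be prescribed as well. \textit{If $\F$ is a transversely oriented codimension one foliation of a closed manifold $B$, and $T\F$ admits a complex structure, then $TY\oplus T\F=L^{\perp}$ for a parallel null line on a product $Y\times B$, with $Y$ closed and simply connected} (Theorem \ref{main}). The examples above come from the Reeb foliation of $S^{3}$. We have not tried to make the dimensions small, and our method does not decide the Lorentzian case.

The metrics are first built on torus bundles, by pairing the base with a moving null subspace of the fibres. Pairings of this kind occur in the examples of D'Ambra \cite{DA} and of Baues, Globke and Zeghib \cite{BGZ} with non-compact isometry group. The line $L$ is expanded by a hyperbolic monodromy, as in Carri\`ere's flows \cite{Ca}. These bundles have large fundamental groups, and the main work is to remove them. We move $L$ from one family of tori to another, and then kill the tori which are no longer in use by surgery, one at a time.

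Manifolds, maps and tensors are $C^{\infty}$ unless we say otherwise. A metric of signature $(p,q)$ has $p$ negative directions, and $p$ is its \textit{index}.

\section{Parallel null lines}

Let $(M,g)$ be a pseudo-Riemannian manifold with Levi-Civita connection $\nabla$.

\begin{definition}
A \textit{parallel null line} is a rank one subbundle $L\subset TM$ which consists of null vectors and is invariant under parallel transport.
\end{definition}

The distribution $L^{\perp}$ is then parallel, hence integrable.

\subsection{A criterion}

We use the convention $\gamma\wedge\eta=\gamma\otimes\eta-\eta\otimes\gamma$.

\begin{lemma}\label{criterion}
Let $V$ be a nowhere zero vector field, $\eta=g(V,\cdot)$, and $\gamma$ a $1$-form such that
\begin{equation}\label{rec}
\eta(V)=0,\qquad d\eta=\gamma\wedge\eta,\qquad
\Lie_{V}g=\gamma\otimes\eta+\eta\otimes\gamma.
\end{equation}
Then $V$ spans a parallel null line for $g$, and also for $g+F\,\eta\otimes\eta$, where $F$ is any function.
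\end{lemma}

\begin{proof}
We have $2g(\nabla_{X}V,X')=(\Lie_{V}g)(X,X')+d\eta(X,X')=2\gamma(X)\eta(X')$, so $\nabla V=\gamma\otimes V$. As $V$ is null, $g+F\eta\otimes\eta$ is a metric for which $V$ is still dual to $\eta$. Since $\Lie_{V}\eta=\gamma(V)\eta$, it satisfies \eqref{rec} with $\gamma+(\frac12VF+F\gamma(V))\eta$ in place of $\gamma$.
\end{proof}

\subsection{Topological obstructions}

The following classical facts show what an example must avoid.

\begin{proposition}\label{obstruction}
Let $L$ be a parallel null line on a closed simply connected manifold $(M,g)$. Then the connection induced on $L$ is not flat, and $g$ is not real-analytic.
\end{proposition}

\begin{proof}
If the connection were flat, $L$ would have a non-zero parallel section. Its dual form would be exact and nowhere zero, which is impossible. If $g$ were analytic, $L^{\perp}$ would define an analytic codimension one foliation. By \cite{Ha}, a closed simply connected manifold has none.
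\end{proof}

\section{Null systems}

In this section we reduce \eqref{rec} to linear algebra. From now on, $B$ is a closed connected manifold of dimension $b$, with a transversely oriented codimension one foliation $\F$ such that $T\F$ admits a complex structure. We choose $1$-forms $\eta$, $\gamma$ on $B$ with $T\F=\ker\eta$ and $d\eta=\gamma\wedge\eta$, and a $2$-form $\omega$ which is non-degenerate on $T\F$. The form $\omega$ need not be closed.

Consider the vector bundles over $B$
\[
U_{0}=\R^{9}\oplus TB,\qquad U_{1}=\R^{6},\qquad U=U_{0}\oplus U_{1}.
\]
If $t_{1},\dots,t_{9}$ are the coordinates of $\R^{9}$, the form
\[
\Omega_{0}=dt_{1}\wedge\eta+\omega+dt_{2}\wedge dt_{3}+\dots+dt_{8}\wedge dt_{9}
\]
is non-degenerate on $U_{0}$. Let $\Omega_{1}$ be the standard symplectic form on $U_{1}$ and $\Omega=\Omega_{0}\oplus\Omega_{1}$. The first basis vector $\delta$ of $\R^{9}$ satisfies $\Omega(\delta,\cdot)=\eta$.

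Let $M$ be a manifold with a submersion $\pr:M\rightarrow B$. We keep the same notation for the pull-backs of all these objects.

\begin{definition}\label{system}
A \textit{null system} on $M$ consists of a vector field $V$, a function $f$, a Riemannian metric $h$, a surjective bundle map $\Theta=(\Theta_{0},\Theta_{1}):TM\rightarrow U$ whose $TB$-component is $d\,\pr$, and an injective bundle map $\Psi=\Psi_{0}+\Psi_{1}:U\rightarrow TM$, subject to two conditions:
\begin{enumerate}
\item $\Theta\Psi=0$ and $V=\Psi(\delta)$.
\item Near every point there are coordinates $(x,y)$ such that $\pr$, $f$ and the coefficients of $h$, $\Theta$, $\Psi$ depend only on $x$, the field $V$ has the form $\sum\xi^{j}(x)\,\partial/\partial y^{j}$, and
\begin{equation}\label{factor}
\sum d\xi^{j}\otimes\frac{\partial}{\partial y^{j}}-\gamma\otimes V
=\Psi_{0}\Theta_{0}+f\,\Psi_{1}\Theta_{1}.
\end{equation}
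\end{enumerate}
The number of coordinates $y^{j}$ may depend on the chart.
\end{definition}

\begin{theorem}\label{metric}
A null system determines a metric $g$ of index $b+15$ which satisfies \eqref{rec}. In particular $V$ spans a parallel null line $L$, and $L^{\perp}=\ker\eta$.
\end{theorem}

\begin{proof}
Put $I=\operatorname{im}\Psi$, and take the $h$-orthogonal splitting $TM=I\oplus S\oplus H$ with $I\oplus S=\ker\Theta$. Denoting components by subscripts, we set
\[
g(X,X')=\Omega(\Psi^{-1}X_{I},\Theta X')+\Omega(\Psi^{-1}X'_{I},\Theta X)+h(X_{S},X'_{S}).
\]
The subbundles $I$ and $H$ are null and dual to each other, while $S$ is positive definite and orthogonal to both. So $g$ is a metric whose index is the rank $b+15$ of $U$. Moreover,
\begin{equation}\label{pairing}
g(\Psi e,X)=\Omega(e,\Theta X)\qquad\text{for }e\in U,\ X\in TM.
\end{equation}
Taking $e=\delta$ gives $g(V,\cdot)=\eta$ and $\eta(V)=0$.

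Let $\varphi$ be the endomorphism \eqref{factor}. By \eqref{pairing},
\[
g(\varphi X,X')=\Omega_{0}(\Theta_{0}X,\Theta_{0}X')+f\,\Omega_{1}(\Theta_{1}X,\Theta_{1}X')
\]
is skew-symmetric. The coefficients of $g$ do not depend on $y$, and therefore
\begin{align*}
(\Lie_{V}g)(X,X')&=g(\varphi X+\gamma(X)V,X')+g(X,\varphi X'+\gamma(X')V)\\
&=\gamma(X)\eta(X')+\eta(X)\gamma(X').
\end{align*}
Now Lemma \ref{criterion} applies.
\end{proof}

\section{Null systems on torus bundles}

We fix the following notation:
\[
\nu=2b+33,\qquad P=P'=S^{3}\times S^{3},\qquad Z=S^{3}\times B\times P\times P'.
\]
Each $S^{3}$ is parallelized by left-invariant fields. This gives a coframe $\theta_{P}:TP\rightarrow\R^{6}$, and a vector field $e_{P'}$ on $P'$ for every $e\in\R^{6}$. We also fix a Riemannian metric on $P\times P'$.

\subsection{Three bundles over $T^{4}$}

Let $s_{1},\dots,s_{4}$ be the coordinates of $T^{4}=\R^{4}/\Z^{4}$, let $\partial_{j}=\partial/\partial s_{j}$, and let $\varepsilon_{1},\dots,\varepsilon_{4}$ be the standard basis of $\R^{4}$. The matrix $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ is positive definite, so its real powers are defined. Choose an eigenvector $v$ with eigenvalue $\lambda>1$, and put $\kappa=\log\lambda$. For $i=1,2,3$ we define a representation of $\R^{4}$ on $\R^{6}=\R^{2}\otimes\R^{3}$ by
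\[
\rho_{i}(s)=A^{s_{i}+s_{i+1}}\otimes
\begin{pmatrix}1&0&0\\0&1&0\\ s_{i+1}&-s_{i}&1\end{pmatrix},
\]
and we let $\rho_{0}$ be the trivial representation. In all cases $\rho_{i}(\Z^{4})\subset SL(6,\Z)$.

Let $m\in\Z^{4}$ act by $(s,y)\mapsto(s+m,\rho_{i}(m)y)$. The quotient of $\R^{4}\times\R^{6}$ is a flat vector bundle $E_{i}$ over $T^{4}$. The quotient of $\R^{4}\times T^{6}$ is a flat torus bundle with a zero section, said to be \textit{of type} $i$. For $i\geq1$, both are pulled back from the $2$-torus with coordinates $s_{i},s_{i+1}$. The $\R^{6}$-valued form
\[
\vartheta=\rho_{i}(s)^{-1}dy
\]
is defined on the torus bundle. It is a coframe on every fibre, and its kernel is the flat connection. We identify sections of $E_{i}$, or of a pull-back of $E_{i}$, with vertical vector fields, and we write $d$ for the flat covariant derivative.

For $a\in\R^{4}$ and $i=1,2,3$, set
\[
n_{i}=\lambda^{s_{i}+s_{i+1}}\;v\otimes(a_{i},\;a_{i+1},\;a_{i}s_{i+1}-a_{i+1}s_{i}),
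\qquad D=\frac1\kappa\sum_{j}a_{j}\partial_{j}.
\]
Since $n_{i}(s+m)=\rho_{i}(m)n_{i}(s)$, this is a section of $E_{i}$.

\begin{lemma}\label{section}
If $a$ lies on the segment $[\varepsilon_{i},\varepsilon_{i+1}]$, then $n_{i}$ is nowhere zero, $dn_{i}(D)=n_{i}$, and $dn_{i}$ is injective on the span of $\partial_{i}$ and $\partial_{i+1}$.
\end{lemma}

\begin{proof}
All three claims follow from $a_{i}+a_{i+1}=1$ and the formula
\[
dn_{i}(t\partial_{i}+t'\partial_{i+1})
=\kappa(t+t')\,n_{i}+\lambda^{s_{i}+s_{i+1}}\,v\otimes(0,0,a_{i}t'-a_{i+1}t).\qedhere
\]
\end{proof}

\subsection{The models}

Let $r:S^{2}\rightarrow[-1,1]$ be the height function. A \textit{profile} consists of a smooth path $a(r)$ in $\R^{4}$ and a partition of unity $\chi_{1}(r),\chi_{2}(r),\chi_{3}(r)$, such that $a\in[\varepsilon_{i},\varepsilon_{i+1}]$ on the support of $\chi_{i}$. We use three profiles.

\begin{enumerate}
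\item The \textit{left} profile: $a\equiv\varepsilon_{1}$ and $\chi_{1}\equiv1$.
\item The \textit{right} profile: $a\equiv\varepsilon_{4}$ and $\chi_{3}\equiv1$.
\item The \textit{middle} profile, which equals the left one for $r\leq-1/4$ and the right one for $r\geq1/4$. In between, $a$ runs along the three segments in order. It stays for a while at $\varepsilon_{2}$ and at $\varepsilon_{3}$, and the functions $\chi_{i}$ vary only during these two pauses.
\end{enumerate}

Let $\T\rightarrow T^{4}$ be a fibre product of $3\nu$ torus bundles of types $0$, $1$, $2$ or $3$, which we call its \textit{factors}. Choose a profile, and suppose that $\T$ has exactly $\nu$ factors of type $i$ whenever $\chi_{i}\not\equiv0$. Their vertical bundles add up to $E_{i}\otimes\R^{\nu}$. We call $\T\times S^{2}\times Z$ a \textit{model}.

\begin{proposition}\label{model}
Every model carries a null system.
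\end{proposition}

\begin{proof}
The model fibres over $Q=T^{4}\times S^{2}\times S^{3}\times B$. Substituting $a=a(r)$, we regard $n_{i}$ and $D$ as defined on $Q$. By Whitney's theorem, the quotient of $Q$ by the translations in $s_{i}$ and $s_{i+1}$ immerses in $\R^{2b+14}$. Let $\iota_{i}:Q\rightarrow\R^{2b+14}$ be the resulting map, and put
\[
u_{i}=(1,\iota_{i},0)\in\R\times\R^{2b+14}\times\R^{18}=\R^{\nu},
\]
\[
V=\sum_{i}\chi_{i}\,n_{i}\otimes u_{i},\qquad\varphi=dV-\gamma\otimes V.
\]
The field $D$ is annihilated by $dr$ and $\gamma$, and by $du_{i}$ on the support of $\chi_{i}$. Hence $\varphi(D)=V$, by Lemma \ref{section}.

We claim that $\varphi$ is injective on $TQ$. At a given point choose $i$ with $\chi_{i}\neq0$. The component of $\varphi(X)$ in $E_{i}\otimes\R^{\nu}$ is
\begin{equation}\label{component}
\big(d(\chi_{i}n_{i})(X)-\gamma(X)\chi_{i}n_{i}\big)\otimes u_{i}+\chi_{i}n_{i}\otimes du_{i}(X).
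\end{equation}
Suppose that it vanishes. The first coordinate of $\R^{\nu}$ shows that the expression in parentheses is zero. The next $2b+14$ coordinates then give $d\iota_{i}(X)=0$, so $X$ is a combination of $\partial_{i}$ and $\partial_{i+1}$. The expression in parentheses reduces to $\chi_{i}\,dn_{i}(X)$, and $X=0$ by Lemma \ref{section}.

Since $\sum a_{j}=1$, the fields $D$, $\partial_{2}-\partial_{1}$, $\partial_{3}-\partial_{2}$, $\partial_{4}-\partial_{3}$ form a frame along $T^{4}$. Let $\theta^{1},\dots,\theta^{4}$ be the combinations of the $ds_{j}$ dual to it. A fixed trivialization of $TS^{2}\oplus\R^{3}$ over $S^{2}$ gives a coframe $\theta^{5},\dots,\theta^{9}$ on $S^{2}\times S^{3}$. Then $\Theta_{0}=(\theta^{1},\dots,\theta^{9},d\,\pr)$ identifies $TQ$ with $U_{0}$ and sends $D$ to $\delta$. We define $\Psi_{0}$ by $\Psi_{0}\Theta_{0}=\varphi$, and we set
\[
f=0,\qquad\Theta_{1}=\theta_{P},\qquad\Psi_{1}(e)=e_{P'}.
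\]
Let $h$ be the sum of a metric on $Q$, the metric of $P\times P'$, and the forms $|\vartheta|^{2}$ of all the factors. Definition \ref{system} holds, with the flat fibre coordinates of $\T$ as the coordinates $y$.
\end{proof}

\subsection{Standard systems}

We now describe null systems on which surgery is easy. Let $\T'\rightarrow T^{4}$ be a fibre product of $3\nu-1$ factors, exactly $\nu$ of them of type $1$. Write $T^{4}=S^{1}\times T^{3}$, where $s_{1}$ is the coordinate of $S^{1}$, and take $a=\varepsilon_{1}$. Let $W$ be an $11$-dimensional manifold and $G=S^{1}\times W\times S^{3}\times B$. Suppose that we are given:
\begin{enumerate}
\item[(i)] a map $\sigma:W\rightarrow T^{3}$;
\item[(ii)] a trivialization $(\tau',\tau''):TW\oplus\R^{3}\rightarrow\R^{8}\oplus\R^{6}$;
\item[(iii)] an immersion $u:W\times S^{3}\times B\rightarrow\{1\}\times\R^{\nu-1}\subset\R^{\nu}$;
\item[(iv)] a $1$-form $\mu$ on $W$ and a Riemannian metric on $G$.
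\end{enumerate}
Let $C(W)$ be the pull-back of $\T'$ to $S^{1}\times W$ by $\mathrm{id}\times\sigma$. We view $(\tau',\tau'')$ as a coframe on $W\times S^{3}$. On $C(W)\times Z$ we put
\[
V=n_{1}\otimes u,\qquad f=1,\qquad
\Theta_{0}=(\kappa\,ds_{1}+\mu,\;\tau',\;d\,\pr),\qquad\Theta_{1}=\tau''.
\]
Both $\Theta$ and $\varphi=dV-\gamma\otimes V$ factor through $TG$, and $\Theta:TG\rightarrow U$ is an isomorphism. We define $\Psi$ by $\Psi\Theta=\varphi$. The metric $h$ is the sum of the metrics of $G$ and $P\times P'$ and the forms $|\vartheta|^{2}$ of the factors of $\T'$.

\begin{lemma}\label{standard}
These data form a null system on $C(W)\times Z$.
\end{lemma}

\begin{proof}
Here $D=\partial_{1}/\kappa$, so $\Theta(D)=\delta$ and $\varphi(D)=V$. Suppose that $X\in TG$ and $\varphi(X)=0$. As for \eqref{component}, we obtain $dn_{1}(X)=\gamma(X)n_{1}$ and $du(X)=0$. The second equation gives $X=tD$, and then the first gives $t=0$. So $\Psi$ is injective. Its image is vertical, hence $\Theta\Psi=0$. As coordinates $y$ we take the flat fibre coordinates of the factors of type $1$.
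\end{proof}

We call such a system \textit{left standard}. \textit{Right standard} systems are defined by exchanging $s_{j}$ with $s_{5-j}$, $\varepsilon_{1}$ with $\varepsilon_{4}$, and type $1$ with type $3$.

\subsection{Opening a factor}

Let $\Delta$ be one of the two discs $\{\pm r\geq3/4\}$ in $S^{2}$, and let $\Delta'=\{\pm r>1/2\}$ be the larger disc around it. Consider a model whose profile equals the left profile on $\Delta'$. Choose a factor of $\T$ which is \textit{not} of type $1$, and let $\T'$ be the product of the others. The monodromy of the chosen factor does not involve $s_{1}$. Hence this factor is $S^{1}\times N$, where $N$ is a $9$-dimensional flat torus bundle over $T^{3}$, and $\T\times\Delta=C(N\times\Delta)$.

\begin{lemma}\label{opening}
The null system of Proposition \ref{model} can be changed over a compact subset of $\Delta'$ so that, over $\Delta$, it is left standard with $W=N\times\Delta$.
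\end{lemma}

\begin{proof}
Choose functions $c,f:S^{2}\rightarrow[0,1]$ with compact support in $\Delta'$, such that $f=1$ near $\Delta$ and $c=1$ on the support of $f$. Choose an immersion $w:N\rightarrow\R^{18}$. Let $\vartheta$ be the form of the chosen factor. For $e\in\R^{6}$, let $e_{N}$ be the vertical field on $N$ with $\vartheta(e_{N})=e$. Over $\Delta'$ we keep $\Theta_{0}$ and $h$, use the new function $f$, and set
\begin{align*}
V&=n_{1}\otimes(1,\iota_{1},fw),\\
\Theta_{1}&=(1-c)\,\theta_{P}+c\,\vartheta,\\
\Psi_{1}(e)&=(1-c)\,e_{P'}+c\;n_{1}\otimes(0,0,dw(e_{N})).
\end{align*}
Put $\varphi=dV-\gamma\otimes V$. For $X\in TQ$ we define $\Psi_{0}(\Theta_{0}X)=\varphi(\widetilde{X})$, where $\widetilde{X}$ is the lift of $X$ by the flat connection. Outside the support of $c$ nothing has changed.

The map $\Theta$ is surjective, because $\Theta_{0}$, $\theta_{P}$ and $\vartheta$ are independent. The image of $\Psi$ is tangent to $P'$ and to the fibres of type $1$, so $\Theta\Psi=0$. The field $\widetilde{D}$ projects to zero in $N\times S^{2}$, so $\Psi(\delta)=\varphi(\widetilde{D})=V$.

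Suppose that $\Psi_{0}(\Theta_{0}X)+\Psi_{1}(e)=0$. The argument following \eqref{component} used only the first $2b+15$ coordinates of $\R^{\nu}$, where $w$ does not appear. Thus $X=0$. It follows that $(1-c)e=0$ and $c\,dw(e_{N})=0$, so $e=0$. Hence $\Psi$ is injective.

Equation \eqref{factor} holds on the lifts $\widetilde{X}$ by definition. On $e_{N}$ both sides equal $f\,n_{1}\otimes(0,0,dw(e_{N}))$, since $c=1$ wherever $f\neq0$. For the same reason both sides vanish on $TP$. They also vanish on $TP'$ and on the fibres of $\T'$. So we have a null system, the coordinates $y$ over $\Delta'$ being those of the factors of type $1$.

Over $\Delta$ we have $c=f=1$, and $u=(1,\iota_{1},w)$ is an immersion of $N\times\Delta\times S^{3}\times B$. The system is left standard there, with $\tau'=(\theta^{2},\dots,\theta^{9})$, $\tau''=\vartheta$ and $\mu=\kappa(ds_{2}+ds_{3}+ds_{4})$.
\end{proof}

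We say that the chosen factor has been \textit{opened} over $\Delta$. In the same way, where the profile is the right one, any factor which is not of type $3$ can be opened, and the result is right standard. The changes over the two discs are independent of each other.

\section{Existence on simply connected manifolds}

\begin{theorem}\label{main}
Let $\F$ be a transversely oriented codimension one foliation of a closed connected $b$-dimensional manifold $B$, such that $T\F$ admits a complex structure. There is a closed simply connected manifold $Y$ of dimension $36b+615$ such that $Y\times B$ has a metric of index $b+15$ with a parallel null line $L$ satisfying $L^{\perp}=TY\oplus T\F$.
\end{theorem}

We need one fact from framed surgery (cf. \cite[\S\S5--6]{KM}).

\begin{lemma}\label{surgery}
Let $W_{0}$ be a compact $11$-dimensional manifold with a trivialization of $TW_{0}\oplus\R^{3}$, and with a map to a torus $T^{j}$ which is surjective on the fundamental group of each component. Surgeries in the interior of $W_{0}$ produce a connected manifold $W$ with a trivialization of $TW\oplus\R^{3}$ and a map to $T^{j}$, both unchanged near the boundary, such that $\pi_{1}(W)\rightarrow\Z^{j}$ is an isomorphism.
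\end{lemma}

\begin{proof}
Join the components by connected sums compatible with the orientations. The kernel of the resulting surjection onto $\Z^{j}$ is normally generated by finitely many disjoint embedded circles, and we perform surgery on them. The map extends over all these surgeries, since the torus is connected and the circles are null-homotopic in it. As $\pi_{1}(SO(10))\rightarrow\pi_{1}(SO)$ is onto, the normal framings of the circles can be chosen so that the stable trivialization extends too. The obstructions to deforming it, relative to a neighbourhood of the boundary, into a trivialization of $TW\oplus\R^{3}$ have coefficients in $\pi_{k}(O/O(14))$ with $k\leq11$. These groups vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{metric}, it suffices to construct a null system on $Y\times B$.

\smallskip

\noindent\textit{First step: a chain of models.} Let $\T_{0}$ have $\nu$ factors of each of the types $1$, $2$ and $3$. For $k=1,\dots,2\nu$, obtain $\T_{-k}$ from $\T_{-k+1}$ by replacing one factor of type $2$ or $3$ by a factor of type $0$. Likewise, obtain $\T_{k}$ from $\T_{k-1}$ by replacing one factor of type $1$ or $2$ by a factor of type $0$. Give $\T_{k}\times S^{2}\times Z$ the left profile if $k<0$, the middle profile if $k=0$, and the right profile if $k>0$.

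Two consecutive bundles $\T_{k}$ and $\T_{k+1}$ differ in one factor. We open this factor over the northern disc of the $k$-th model, and over the southern disc of the $(k+1)$-th model. Lemma \ref{opening} allows this: if $k<0$, both discs have the left profile and the factor is not of type $1$; if $k\geq0$, both have the right profile and the factor is not of type $3$. Two discs remain, at the ends of the chain. Over each of them we open a factor of type $0$.

\smallskip

\noindent\textit{Second step: joining the models.} Let $-2\nu\leq k<0$, and let $\T'$ be the product of the factors common to $\T_{k}$ and $\T_{k+1}$. Over the two discs just paired, we have a left standard system on $C(W_{0})\times Z$, where
\[
W_{0}=(N\times\Delta)\sqcup(N'\times\Delta)
\]
and $N$, $N'$ are the opened factors, viewed over $T^{3}$. Lemma \ref{surgery} gives a connected manifold $W$ with data (i) and (ii), such that $\sigma$ induces an isomorphism $\pi_{1}(W)\cong\Z^{3}$.

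The data (iv) extend from a neighbourhood of the boundary by a partition of unity. For (iii) we use the relative form of Whitney's theorem (cf. \cite[Ch.~2]{Hi}): an immersion of a neighbourhood of a closed subset of a compact $m$-manifold into $\R^{l}$, with $l\geq2m$, agrees near that subset with a global immersion. It applies because
\[
\nu-1=2b+32\geq2\dim(W\times S^{3}\times B)=2b+28.
\]
By Lemma \ref{standard}, we obtain a null system on $C(W)\times Z$ which equals the old one near the boundary. We replace $C(W_{0})$ by $C(W)$, and call $C(W)$ a \textit{junction}. For $0\leq k<2\nu$ we do the same with right standard systems.

\smallskip

\noindent\textit{Third step: the two ends.} The bundle $\T_{-2\nu}$ has only factors of types $0$ and $1$. So the standard system over its southern disc depends on $\sigma$ only through the coordinate $s_{2}$, and we may replace $\sigma$ by $(s_{2},0,0)$. Apply Lemma \ref{surgery} to $W_{0}=T^{6}\times T^{3}\times\Delta$ and the map $s_{2}:W_{0}\rightarrow S^{1}$. This gives $W$ with $\pi_{1}(W)\cong\Z$, detected by $s_{2}$. We extend the data and replace $C(W_{0})$ by $C(W)$ as before. At the northern disc of $\T_{2\nu}$ we do the same with $s_{3}$ in place of $s_{2}$.

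The factor $Z$ has not been touched. We have thus constructed a closed connected manifold $Y_{0}$ of dimension $18\nu+6$, and a null system on $Y_{0}\times Z=Y\times B$, where $Y=Y_{0}\times(S^{3})^{5}$. The dimension of $Y$ is $18\nu+21=36b+615$.

\smallskip

\noindent\textit{Last step: the fundamental group.} The manifold $Y_{0}$ is a linear chain, made of the cylinders $\T_{k}\times S^{1}\times[-3/4,3/4]$, the junctions between them, and the two end pieces. For each of our manifolds $W$, every boundary component surjects onto $\pi_{1}(W)$. The same is then true for $C(W)$, which fibres over $S^{1}\times W$ with connected fibre. By van Kampen's theorem, $\pi_{1}(Y_{0})$ is generated by the image of $\pi_{1}(\T_{0}\times S^{1})$. This last group is generated by the circle $S^{1}=\partial\Delta$, the loops in the fibres of the individual factors, and the four coordinate circles of the zero section $T^{4}$. We show that all of them are null-homotopic in $Y_{0}$.

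A junction has the following three properties.
\begin{enumerate}
\item[(a)] The circle $\partial\Delta$ and the loops in a fibre of an opened factor are null-homotopic. Indeed, they are null-homotopic in $W$, and $C(W)\rightarrow S^{1}\times W$ has a zero section.
\item[(b)] A loop in a fibre of any other factor, at one boundary component, is freely homotopic to a loop in a fibre of the same factor at the other boundary component. Indeed, this factor is a subbundle of $C(W)$, and the base is connected.
\item[(c)] Corresponding coordinate circles at the two boundary components are freely homotopic, since they have the same class in $\pi_{1}(S^{1}\times W)=\Z^{4}$.
\end{enumerate}
Every factor of $\T_{0}$ is replaced at some junction, on the left or on the right. By (b), its loops can be carried to that junction, where they die by (a). The circle $\partial\Delta$ also dies by (a). By (c), the coordinate circles can be carried to both ends of the chain. Those of $s_{3}$ and $s_{4}$ die in the left end piece, and those of $s_{1}$ and $s_{2}$ die in the right one. Hence $Y_{0}$ and $Y$ are simply connected.
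\end{proof}

\section{The holonomy group}

We now perturb the metric so that it preserves nothing but $L$. We identify $\mathfrak{so}(T_{o}M)$ with $\Lambda^{2}T_{o}M$. The stabilizer of $L_{o}$ is then
\[
\mathfrak{p}_{o}=\Lambda^{2}L_{o}^{\perp}+L_{o}\wedge T_{o}M.
\]

\begin{theorem}\label{holonomy}
Let $B$, $\F$ and $Y$ be as in Theorem \ref{main}, and let $M'$ be a closed connected pseudo-Riemannian manifold of index $p'$, possibly a point. Then $M=M'\times Y\times B$ has a metric of index $p'+b+15$ with a parallel null line $L$, such that $L^{\perp}=TM'\oplus TY\oplus T\F$ and the holonomy algebra is the whole stabilizer of $L$.
\end{theorem}

\begin{proof}
In one left junction we make a special choice. We take $\sigma$ constant on a small ball in the interior of $W$. On a ball of $W\times S^{3}\times B$ lying over it, with coordinates $z\in\R^{b+14}$, we prescribe
\[
u=(1,z,|z|^{2},0).
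\]
The relative form of Whitney's theorem allows this. Let $g$ be the product of the resulting metric with that of $M'$; it satisfies \eqref{rec}.

Let $O\subset M$ be the open set lying over this second ball and over an interval of the $s_{1}$-circle. It is the product of a manifold with the torus $T^{6\nu}$ formed by the fibres of type $1$, and $g$ is invariant under this torus. On $O$, let $K$ be the distribution tangent to the tori. We have $V=\lambda^{s_{1}}n_{0}\otimes u$ with a constant $n_{0}\neq0$, and
\[
I=\operatorname{im}\Psi=n_{0}\otimes\operatorname{span}\{u,\;\partial u/\partial z^{j}\},
\qquad L\subset I\subset K\subset I^{\perp}.
\]
By the proof of Theorem \ref{metric}, $g$ is positive definite on $K/I$.

\smallskip

\noindent\textit{First step: a parallel subbundle of $I$ over $O$ is contained in $L$.} Let $\zeta=n_{0}\otimes(c_{0}u+\sum c_{k}\,\partial u/\partial z^{k})$ with constant coefficients, and let $X=\partial/\partial z^{j}$. For a constant field $e$ tangent to $K$ we have $g(\zeta,e)=0$, and the Koszul formula reduces to
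\[
2g(\nabla_{X}\zeta,e)=g(\partial\zeta/\partial z^{j},e).
\]
The class of $\nabla_{X}\zeta$ modulo $I$ is tensorial in $\zeta$. If, at some point, $\zeta$ belongs to a parallel subbundle of $I$, then $\nabla_{X}\zeta\in I$ there, and the left side vanishes for all $e$. Hence $\partial\zeta/\partial z^{j}\in I$. But this vector is congruent to $c_{j}\,n_{0}\otimes(0,0,2,0)$ modulo $I$. So $c_{j}=0$ for all $j\geq1$, and $\zeta\in L$.

\smallskip

\noindent\textit{Second step: generators of the stabilizer.} Call a bivector $\alpha\wedge\beta$ at a point of $O$ \textit{admissible} if either $\alpha\in K^{\perp}$ and $\beta\in I^{\perp}$, or $\beta=V$. Fix a point $o\notin O$. Let $\mathfrak{h}\subset\mathfrak{p}_{o}$ be the Lie algebra generated by the parallel transports to $o$, along all paths, of admissible bivectors. We claim that $\mathfrak{h}=\mathfrak{p}_{o}$.

If a subspace $J$ contains a non-null vector $\alpha$, then $\alpha\wedge J$ generates $\Lambda^{2}J$, because $[\alpha\wedge\beta,\alpha\wedge\beta']=\pm g(\alpha,\alpha)\,\beta\wedge\beta'$ for $\beta,\beta'\perp\alpha$. Every subspace of codimension less than $\frac12\dim M$ contains a non-null vector, and $\dim M\geq37b+615$. The subspace $K^{\perp}\subset I^{\perp}$ has codimension $12b+198$. Therefore $\Lambda^{2}J\subset\mathfrak{h}$ for every transport $J$ of a fibre of $I^{\perp}$. Two such transports $J$, $J'$ meet in codimension at most $2b+30$, so $\Lambda^{2}(J+J')\subset\mathfrak{h}$ as well. It follows that $\mathfrak{h}$ contains $\Lambda^{2}J_{0}$, where $J_{0}$ is the sum of all these transports.

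The subspace $J_{0}^{\perp}$ is invariant under holonomy. It defines a parallel subbundle which contains $L$ and lies in $I$ over $O$. By the first step, $J_{0}=L_{o}^{\perp}$. Since $\mathfrak{h}$ also contains $L_{o}\wedge T_{o}M$, the claim follows.

\smallskip

\noindent\textit{Last step: the perturbation.} Choose finitely many admissible bivectors $\alpha_{j}\wedge\beta_{j}$ at points $o_{j}\in O$, and paths to $o$, so that the transports generate $\mathfrak{p}_{o}$. Generating a Lie algebra is an open condition, so we may assume that the $o_{j}$ lie on distinct tori. We identify vectors with covectors by $g$, and put
\[
g'=g+\sum_{j}F_{j}\,\beta_{j}\otimes\beta_{j}.
\]
Here the functions $F_{j}$ have disjoint compact supports in $O$, and $F_{j}$ has vanishing $1$-jet and Hessian $t\,\alpha_{j}\otimes\alpha_{j}$ at $o_{j}$. For fixed $t$ they can be taken arbitrarily $C^{1}$-small, by cutting off a quadratic function at a small scale.

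If $\beta_{j}=V$, we extend it as $\eta$, and $L$ stays parallel by Lemma \ref{criterion}. Otherwise we extend $\beta_{j}$ to a torus-invariant form annihilating $I$. We also take $F_{j}$ torus-invariant, which is possible because $\alpha_{j}$ annihilates $K$. As $V$ and $dV$ take values in $I$, the tensor $F_{j}\beta_{j}\otimes\beta_{j}$ annihilates $V$ and has zero Lie derivative along $V$. So \eqref{rec} is preserved. In both cases $L$ is a parallel null line for $g'$, with the same $L^{\perp}$.

At $o_{j}$ the metrics $g$ and $g'$ have the same $1$-jet, and their curvature tensors differ by $\pm\frac t2(\alpha_{j}\wedge\beta_{j})\otimes(\alpha_{j}\wedge\beta_{j})$. For large $t$, the image of the curvature operator of $g'$ at $o_{j}$ therefore contains an element as close as we wish to $\alpha_{j}\wedge\beta_{j}$. Having fixed $t$, take the $F_{j}$ so $C^{1}$-small that parallel transport along the chosen paths changes very little. By the Ambrose--Singer theorem, the holonomy algebra of $g'$ contains elements close to our generators of $\mathfrak{p}_{o}$. It is contained in $\mathfrak{p}_{o}$, and hence equal to it.
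\end{proof}

\begin{corollary}\label{examples}
Let $(p,q)=(18,708)$, or let $p\geq20$ and $q\geq710$. There is a closed simply connected manifold with a metric of signature $(p,q)$ which has a parallel null line and holonomy group $(\R^{+}\times SO_{0}(p-1,q-1))\ltimes\R^{p+q-2}$.
\end{corollary}

\begin{proof}
Let $\F$ be a smooth Reeb foliation of $B=S^{3}$. Its tangent bundle is an oriented plane bundle, so it has a complex structure. The manifold $Y\times B$ is simply connected and has signature $(18,708)$. Apply Theorem \ref{holonomy}, where $M'$ is a point or the product $S^{p-18}\times S^{q-708}$ with a negative definite metric on the first sphere and a positive definite one on the second. The holonomy group of a simply connected manifold is connected.
\end{proof}

Taking for $M'$ a closed Riemannian $4$-manifold, we obtain in the same way examples of signature $(18,712)$ with any finitely presented fundamental group. Thurston's foliations of $S^{3}$ (cf. \cite{Th}) give simply connected examples in which $L^{\perp}$ has non-zero Godbillon--Vey class. In fact the transverse dynamics of $L^{\perp}$ is arbitrary:

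\begin{corollary}
Let $\F$ be any transversely oriented codimension one foliation of a closed connected manifold $B$. There is a fibre bundle $M\rightarrow B$, with closed simply connected fibre, and a metric on $M$ with a parallel null line $L$ such that $L^{\perp}$ is tangent to the pull-back of $\F$.
\end{corollary}

\begin{proof}
Let $B'$ be the product of $S^{3}$ with the unit sphere bundle of $T\F\oplus\R^{4}$. The pull-back of $\F$ to $B'$ has tangent bundle isomorphic to $T\F\oplus T\F\oplus\R^{6}$, which has a complex structure. Apply Theorem \ref{main} to $B'$.
\end{proof}

\begin{remark}
By Proposition \ref{obstruction}, the metrics of Corollary \ref{examples} cannot be chosen real-analytic. Our construction needs the null subbundle $I$, which is much larger than $L$. We do not know the least index of a closed simply connected manifold with a parallel null line. It is at most $18$, and the case of index $1$ remains open.
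\end{remark}

\end{document}
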